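# Theorems A and B for global Berkovich polydiscs: a short proof

Claude

*Autonomous unpublished manuscript*

## Introduction

V. Berkovich's construction of analytic spaces [Be] accepts any Banach ring as a base. Over $\mathbf Z$, it produces spaces in which complex and $p$-adic fibres sit side by side. J. Poineau studied the affine line over $\mathbf Z$ in [P2], and the local rings in all dimensions in [P3]. The monograph [LP] of T. Lemanissier and J. Poineau then took up categorical, topological and cohomological questions. It culminates in Cartan's Theorems A and B for closed polydiscs, from which it deduces that rings of convergent arithmetic series are noetherian.

### Aims of the text

We give short proofs of these last two results. The other topics of [LP] are not revisited.

Let $\mathcal A$ be a geometric base ring in the sense of [LP]. The properties we need are listed in §1.1. We call *standard* the following examples: complete valued fields, rings of integers of number fields, hybrid fields, complete discrete valuation rings, and trivially valued Dedekind rings.

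A compact set is *Stein* if every coherent sheaf on it is generated by its global sections and has no cohomology in positive degrees.

**Theorem 1.** *Let $V$ be a compact subset of an $\mathcal A$-analytic space, and let $r\in\mathbf R_{\ge0}^n$. The relative closed polydisc $\overline D_V(r)$ is Stein in each of the following cases:*

*i) $V$ is a point;*

*ii) $\mathcal A$ is standard and $V$ is any compact subset of $\mathcal M(\mathcal A)$;*

*iii) $V$ has covering dimension at most $1$ and has enough Cousin–Runge trees (Definition 3.4).*

Case iii) contains [LP, Corollaires 8.2.15 and 8.2.16]. Of the five conditions defining a Stein base there, it retains only the first and part of the fifth.

**Theorem 2.** *Let $k$ be a number field, $S$ a finite set of places containing the infinite ones, and $\Lambda$ the ring of $S$-integers. For $v\in S$, let $r_v\in[0,1)^n$. The series in $\Lambda[[T_1,\dots,T_n]]$ that converge, at each $v\in S$, on some polydisc of polyradius greater than $r_v$ form a noetherian ring.*

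This contains [LP, Corollaire 8.6.12], where the $r_v$ are powers of a single polyradius. For $\mathbf Z$ and $n=1$, it is due to D. Harbater [H1].

### Organization of the text

Section 1 recalls the local theory. Section 2 proves a gluing criterion, and Section 3 applies it to Theorem 1.

Two observations shorten the proof.

- We cut a polydisc only along *fibres already known to be Stein*. In [LP], an ultrametric disc is cut along whole circles $\{|P|=s\}$. That requires trees of stars, the finite dimensionality of polydiscs, and free resolutions as long as that dimension.
- The Banach rings used for gluing may depend on the finitely many functions at hand, and need not embed in a ring of functions. Laurent series in a free variable therefore suffice. The norm comparisons $(\mathcal ON_G)$ and the strong analytic boundaries of [LP] are not needed.

The same criterion handles archimedean fibres, so we use neither the complex Theorems A and B nor descent from $\mathbf C$ to $\mathbf R$.

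Section 4 is independent of the others. It proves Theorem 2 by rounding coefficients.

### Earlier work

The induction on the number of variables, the Cousin and Runge conditions, and the final induction along a tree come from [P2, §6.2] and [LP, §§8.1–8.2]. Lemma 1.1 follows [P3, §2] and [LP, Proposition 1.4.9]. Lemma 2.2 is a form of Cartan's attaching lemma; compare [GR], [P2, §6.2] and [KL, §2.7].

Adjoining a variable for a function goes back to Oka and Tate, and our use of the spectral radius resembles the Arens–Calderón argument in functional calculus. D. Clausen and P. Scholze [CS] also treat complex geometry by Tate's methods. Rounding coefficients is a basic device of Harbater's [H1, H2].

## 1. Preliminaries and reminders

### 1.1. Notation and cited results

Write $\mathbf A^m$ for the analytic affine space over $\mathcal A$. Its analytic functions are the local uniform limits of rational functions without poles. An $\mathcal A$-analytic space is locally defined by a coherent ideal on an open subset of some $\mathbf A^m$. Inequalities between polyradii are coordinatewise.

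A compact set $K$ carries the restriction of the ambient structure sheaf, so $\mathcal O(K)$ consists of germs along $K$. This applies to $\overline D_V(r)$ even when $V$ is a point. We use three standard facts freely.

- The cohomology of a decreasing intersection of compact sets is the inductive limit of their cohomologies [Go, II.4.11].
- Finitely many sections that generate a coherent sheaf along $K$ generate it near $K$.
- If $K$ is Stein, such sections span the module of sections over $K$, since their sheaf of relations has no $H^1$.

For a compact $W\subset\mathbf A^m$, let $\mathcal B(W)$ be the ring of uniform limits on $W$ of rational functions without poles. We call $W$ *Laurent* if it is defined by finitely many inequalities $a\le|f|\le b$, with $f$ a polynomial. The spectrum of $\mathcal B(W)$ is then $W$ [P2, Théorème 1.2.11].

Given finitely many compact sets $W_i$ whose interiors cover $K$, consider the functions on $\bigcup W_i$ whose restriction to each $W_i$ lies in $\mathcal B(W_i)$. With the supremum norm, they form a *Banach ring of functions near $K$*. Any two such rings restrict to a third.

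For a Banach ring $E$, the rings of series $E\langle|T|\le R\rangle$ and $E\langle s\le|T|\le t\rangle$ have the norms $\sum\|a_k\|R^k$ and $\sum\|a_k\|\max(s^k,t^k)$. Their spectra are the corresponding polydisc and annulus over $\mathcal M(E)$. An element of a Banach ring is invertible if it has no zero on the spectrum, and its spectral radius is its maximum modulus there [Be, 1.2.4 and 1.3.1].

We take three results from [P3], all of which are also inputs to [LP].

**(C)** The structure sheaf of $\mathbf A^m$ is coherent [P3, Théorème 11.9].

**(W)** Let $Y\subset\mathbf A^m$ be compact, $W$ a Laurent neighbourhood of $Y$, and $P\in\mathcal B(W)[T]$ monic of degree $d\ge1$. Let $s>0$. Every function on the set $\{|P|\le s\}$ over $Y$ has the form $\sum_{j<d}T^jh_j(P)$, where the $h_j$ are functions on $\{|S|\le s\}$ over $Y$. The same holds with equalities in place of both inequalities [P3, Théorème 8.8, whose hypothesis holds by Proposition 6.10].

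**(R)** For $x\in\mathbf A^m$, the ring $\mathcal O_x$ is noetherian, and $\mathfrak m_x$ has generators $f_1,\dots,f_d$ with the following property. For each compact neighbourhood $W$ of $x$, there are a smaller one $W'$ and a constant $c$ such that every $a\in\mathcal B(W)$ vanishing at $x$ equals $\sum a_jf_j$, with $a_j\in\mathcal B(W')$ and $\|a_j\|_{W'}\le c\|a\|_W$ [P3, §9].

Property (R) is needed only when $V$ does not lie in an affine space.

### 1.2. Series expansions

**Lemma 1.1.** *Let $Y\subset\mathbf A^m$ be compact. In both assertions, $E$ is a suitable Banach ring of functions near $Y$.*

*i) Every function on $\overline D_Y(r)$ is the sum of a series in $E\langle|T|\le R\rangle$, for some $R>r$.*

*ii) Suppose that all points of $Y$ are ultrametric, and let $s>0$. Every function on the circle $\{|T|=s\}$ over $Y$ is the sum of a series in $E\langle s_1\le|T|\le s_2\rangle$, for some $s_1<s<s_2$.*

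*Proof.* The function $h$ is analytic and bounded on a slightly larger polydisc or annulus over a compact neighbourhood of $Y$. Over each point $y$ of that neighbourhood, it has an expansion $\sum a_k(y)T^k$ satisfying Cauchy's inequalities. It therefore suffices to find, for each $y\in Y$, a compact neighbourhood $W$ with $a_k\in\mathcal B(W)$ for all $k$.

In case i), $h$ is a uniform limit of fractions without poles near the origin over $y$. It is thus such a limit on a small polydisc $\Omega$ over a Laurent neighbourhood $W$ of $y$.

In case ii), $h$ is such a limit near the Gauss point $\eta$ of radius $s$ over $y$. In that fibre, the compact sets $\{\eta\}\cup\{s<|T|\le t\}$ decrease to $\{\eta\}$ as $t$ decreases to $s$. So for some $t>s$, the function $h$ is such a limit on the circle $\Omega=\{|T|=t\}$ over a Laurent neighbourhood $W$ of $y$.

In both cases, $\Omega$ is the spectrum of the corresponding ring of series over $\mathcal B(W)$. The denominators of the fractions are invertible in that ring, so the fractions have coefficients in $\mathcal B(W)$. By Cauchy's inequalities, these coefficients converge uniformly on $W$ to the $a_k$. ∎

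## 2. Cartan pairs

In §2.1 we glue generators across the intersection of two compact sets. In §2.2 we deduce a criterion for a compact set to be Stein.

### 2.1. Generalities

Let $K^-$ and $K^+$ be compact subsets of an analytic space. Put $K=K^-\cup K^+$ and $L=K^-\cap K^+$.

**Definition 2.1.** A *square with constant $M$* consists of Banach rings $B^-,B^+,C$, bounded homomorphisms $B^\pm\to C$, and homomorphisms $B^\pm\to\mathcal O(K^\pm)$ and $C\to\mathcal O(L)$ compatible with restriction. We require that every $c\in C$ be a sum $b^-+b^+$, where $b^\pm\in B^\pm$ has norm at most $M\|c\|$ both in $B^\pm$ and in $C$.

We call $(K^-,K^+)$ a *Cartan pair* if every finite set $\Sigma\subset\mathcal O(L)$ admits a constant $M$ with the following property. For every $\varepsilon>0$ and each sign $\sigma$, there are a square with constant $M$ and a unit $f\in B^\sigma$ such that each element of $\Sigma$ has a lift to $C$ that has norm at most $M$ and lies within $\varepsilon$ of $f^{-1}B^{-\sigma}$.

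In particular, a Cartan pair satisfies $\mathcal O(L)=\mathcal O(K^-)+\mathcal O(K^+)$.

**Lemma 2.2.** *Let $(K^-,K^+)$ be a Cartan pair and $\mathcal F$ an $\mathcal O$-module on $K$. Let $u$ and $v$ be finite families of sections over $K^-$ and $K^+$ that span the same submodule of $\mathcal F(L)$. Then some finite family in $\mathcal F(K)$ has the same span as $u$ over $K^-$ and the same span as $v$ over $K^+$.*

*Proof.* View $u$ and $v$ as columns, and write $u=Uv$ and $v=U_1u$ on $L$. Norm a matrix by the sum of the norms of its entries.

Apply the definition to the entries of $U$ and $U_1$, with $\sigma=-$ and $\varepsilon$ small. We obtain a square, a unit $f\in B^-$ and a matrix $U'$ over $B^+$ such that
$$H=(f^{-1}U'-U)U_1$$
has norm at most $1/(4M)$. On $L$ we have $U'v=(1+H)fu$.

Put $H_0=H$. Split $H_i=G_i^-+G_i^+$ entry by entry, and put $H_{i+1}=-G_i^+H$. Then $\|H_i\|\le4^{-i}\|H\|$. The sums $G^\pm=\sum_iG_i^\pm$ converge over $B^\pm$ and satisfy
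$$\|G^-\|\le\tfrac13,\qquad G^-+G^+=H-G^+H.$$
Thus $1+G^-$ is invertible over $B^-$, and $1+G^-=(1-G^+)(1+H)$. It follows that
$$(1+G^-)fu=(1-G^+)U'v\quad\text{on }L.$$

The two sides glue to a family on $K$. It has the same span as $u$ over $K^-$, and it lies in the span of $v$ over $K^+$. Exchange the signs and take the union of the two families. ∎

Suppose now that $K$ lies in an affine space. Let $\varphi\in\mathcal O(K)$ and $s>0$ satisfy $|\varphi|\le s$ on $K^-$ and $|\varphi|\ge s$ on $K^+$. A function on $L$ is a *Laurent series in $\varphi$* if it is obtained by substituting $\varphi$ for $S$ in an element of $E\langle s_1\le|S|\le s_2\rangle$, where $s_1<s<s_2$ and $E$ is a Banach ring of functions near $K$. We do not require $L$ to be all of $K\cap\{|\varphi|=s\}$.

**Lemma 2.3.** *Suppose that each finite set $\Sigma\subset\mathcal O(L)$ consists of Laurent series in one such $\varphi$, which may depend on $\Sigma$. Then $(K^-,K^+)$ is a Cartan pair.*

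*Proof.* Choose $E,s_1,s_2$ that work for all of $\Sigma$, and choose $s_3>\max(s_2,\|\varphi\|_K)$. Set
$$B^-=E\langle|S|\le s_2\rangle,\qquad B^+=E\langle s_1\le|S|\le s_3\rangle,\qquad C=E\langle s_1\le|S|\le s_2\rangle,$$
and send $S$ to $\varphi$. Separating the nonnegative from the negative powers shows that this is a square with constant $1$.

Laurent polynomials are dense in $C$, and they lie in $B^+$. Finitely many of them lie in $S^{-N}B^-$ for large $N$, and $S^N$ is a unit of $B^+$. This gives both approximations. ∎

### 2.2. Cutting along fibres

Let $Z$ be a compact subset of an analytic space, and let $p\colon Z\to\Delta$ be a continuous map to a compact Hausdorff space. For $K\subset\Delta$, write $\widetilde K=p^{-1}(K)$.

A *cut* is a pair $(\Delta^-,\Delta^+)$ of closed sets that cover $\Delta$, have finite intersection, and whose preimages form a Cartan pair. It *separates* two points if neither set contains both.

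**Proposition 2.4.** *Suppose that the fibres of $p$ are Stein and that any two distinct points of $\Delta$ are separated by a cut. Then $\widetilde K$ is Stein for every closed $K\subset\Delta$.*

*Proof.* Intersecting a cut with a closed set $K$ gives a cut of $K$, since a function on some of the finitely many common fibres extends by zero to the others. It is therefore enough to treat $Z$ itself.

For the same reason, every closed $K$ with at least two points has a cut $(K^-,K^+)$ into proper subsets. With $L=K^-\cap K^+$, the set $\widetilde L$ is a finite union of fibres, hence Stein.

Suppose that a coherent sheaf $\mathcal F$ on $Z$ is not globally generated. By Zorn's lemma, there is a minimal closed $K$ such that $\mathcal F|_{\widetilde K}$ is not globally generated. It has at least two points, so we may cut it. By minimality, finite families of sections generate $\mathcal F$ on $\widetilde K^-$ and on $\widetilde K^+$. Both span $\mathcal F(\widetilde L)$, because $\widetilde L$ is Stein. Lemma 2.2 now gives generators on $\widetilde K$, a contradiction.

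Next, suppose that $\alpha\in H^q(Z,\mathcal F)$ is nonzero, with $q\ge1$. Choose a minimal closed $K$ with $\alpha|_{\widetilde K}\ne0$, and cut it. By the Mayer–Vietoris sequence, $\alpha|_{\widetilde K}$ comes from $H^{q-1}(\widetilde L,\mathcal F)$. For $q\ge2$, this group is zero.

For $q=1$, the first part shows that global sections span $\mathcal F(\widetilde L)$. Splitting their coefficients gives $\mathcal F(\widetilde L)=\mathcal F(\widetilde K^-)+\mathcal F(\widetilde K^+)$, so the connecting map is zero. Both cases are contradictory. ∎

## 3. Theorems A and B on relative closed polydiscs

We prove case i) of Theorem 1 in §§3.1–3.2, and the other two cases in §3.3.

For case i), pushing sheaves forward along a local closed embedding reduces us to a point $x\in\mathbf A^m$. We argue by induction on $n$, for all $m$ and $x$ at once. The case $n=0$ is clear.

Write $r=(r',r_n)$ and $T=T_n$. Let $\mathbf A^1_x\subset\mathbf A^{m+1}$ be the line over $x$ with coordinate $T$, and put $\Delta=\overline D_x(r_n)$. For $\Gamma\subset\mathbf A^1_x$, put $\widetilde\Gamma=\overline D_\Gamma(r')$. We must show that $\widetilde\Delta$ is Stein. The fibres of $\widetilde\Delta\to\Delta$ are Stein by induction.

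Applying (W) and Lemma 1.1 to $Y=\overline D_x(r')$ gives the following statement.

**(∗)** Let $P\in\mathcal O_x[T]$ be monic and nonconstant, and let $s>0$. Let $\Gamma=\{|P|\le s\}$ or, if $x$ is ultrametric, $\Gamma=\{|P|=s\}$. Every function on $\widetilde\Gamma$ is a series $\sum a_kP^k$, indexed by $k\ge0$ or by $k\in\mathbf Z$ respectively. The $a_k$ are polynomials in $T$ of degree less than $\deg P$. They lie in one Banach ring of functions near $\widetilde\Delta$, and $\sum\|a_k\|\max(s_1^k,s_2^k)<\infty$ for some $s_1<s<s_2$.

Polynomials over $\mathcal H(x)$ will be replaced by nearby ones over $\mathcal O_x$, whose image in $\mathcal H(x)$ is dense. Given $P$, $s$ and $\delta>0$, a sufficiently close monic $P'$ of the same degree satisfies
$$|P-P'|\le\delta\max(|P|,s)\quad\text{on }\mathbf A^1_x.\tag{1}$$
Indeed, $|T|^j/\max(|P|,s)$ is bounded for $j<\deg P$.

### 3.1. Archimedean fibres

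Suppose that $x$ is archimedean, so that $\mathbf A^1_x$ is $\mathbf C$ or its quotient by conjugation. Choose an integer $c$ with $|c|_x>r_n$. A circle centred at $c$ or $-c$ then meets the disc in at most a proper arc. Let $(\Gamma,\varphi)$ be one of the pairs
$$(\Delta\cap\{|T-c|=t\},\ T+c)\qquad\text{or}\qquad(\Delta,\ T-c).$$

**Lemma 3.1.** *For every $s>0$, the sets $\widetilde\Gamma\cap\{|\varphi|\le s\}$ and $\widetilde\Gamma\cap\{|\varphi|\ge s\}$ form a Cartan pair.*

*Proof.* Put $L=\Gamma\cap\{|\varphi|=s\}$, which we may assume nonempty. By Lemma 2.3, it suffices to show that every $h\in\mathcal O(\widetilde L)$ is a Laurent series in $\varphi$.

The function $h$ is analytic along $\widetilde N$ for some open neighbourhood $N$ of $L$ in $\mathbf A^1_x$. The preimage of $L$ in $\mathbf C$ is compact with connected complement. Hilbert's lemniscate theorem [Ra, Theorem 5.5.8] therefore gives a nonconstant monic $P$ and $\rho>0$ such that
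$$L\subset\{|P|<\rho\},\qquad\{|P|\le\rho\}\subset N.$$
If $\mathcal H(x)=\mathbf R$, replace $(P,\rho)$ by $(P\overline P,\rho^2)$. By (1), we may take $P\in\mathcal O_x[T]$. By (∗), we have $h=\sum_{k\ge0}a_kP^k$ with $\sum\|a_k\|\rho^k<\infty$.

The set $\widetilde\Gamma$ is the intersection of its Laurent neighbourhoods. By compactness, we may choose one of them, $W$, and radii $s_1<s<s_2$, such that $P\in\mathcal B(W)$ and
$$|P|<\rho\quad\text{on }W\cap\{s_1\le|\varphi|\le s_2\}.$$

Put $C=\mathcal B(W)\langle s_1\le|S|\le s_2\rangle$, and consider its quotient by the closure of the ideal $(S-\varphi)$. The spectrum of this quotient lies above $W\cap\{s_1\le|\varphi|\le s_2\}$. Hence the spectral radius of $P$ in the quotient is less than $\rho$.

There are thus an integer $e\ge1$ and an element $Q\in C$ with $\|Q\|\le\rho^e$ and $Q(\varphi)=P^e$ near $\widetilde L$. The series
$$\sum_{j<e}\ \sum_{k\ge0}a_{ek+j}P^jQ^k$$
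converges in $E\langle s_1\le|S|\le s_2\rangle$, for a suitable Banach ring $E$ of functions near $\widetilde\Gamma$. Substituting $\varphi$ for $S$ gives $h$. ∎

We apply Proposition 2.4 to the map $|\varphi|$ from $\widetilde\Gamma$ to a compact interval. The lemma supplies the cuts.

For the first pair, each fibre of $|\varphi|$ is the preimage of at most two points of $\Delta$, hence Stein. So the sets $\widetilde\Delta\cap\{|T-c|=t\}$ are Stein. These are the fibres for the second pair, so $\widetilde\Delta$ is Stein.

### 3.2. Ultrametric fibres

Suppose that $x$ is ultrametric. The line $\mathbf A^1_x$ is a tree [Be, §4.2]. Write $z\le y$ if $y$ lies on the path from $z$ to $\infty$.

The set $\{z<y\}$ is the union of the bounded components of $\mathbf A^1_x\setminus\{y\}$. Each such component $U$ is open and contains the zero of a monic irreducible polynomial $P_U$. The function $|P_U|$ increases strictly along the path from this zero to $\infty$, and is locally constant off that path. Hence $|P_U|$ is less than $|P_U(y)|$ on $U$, equal to it on $\{z\le y\}\setminus U$, and greater elsewhere.

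Let $y\in\Delta$ be a point that is not minimal, and put
$$\Delta^-=\{z\le y\},\qquad\Delta^+=\Delta\setminus\{z<y\}.$$
These closed sets meet only at $y$. We claim that they form a cut.

A finite set $\Sigma$ of functions on the fibre over $y$ extends to $\widetilde N$, for some open neighbourhood $N$ of $y$. The compact set $\Delta^-\setminus N$ is covered by finitely many bounded components $U_1,\dots,U_\ell$, and we may take $\ell\ge1$. Put $P=\prod P_{U_i}$ and $s=|P(y)|$. Then
$$|P|\le s\ \text{ on }\Delta^-,\qquad|P|\ge s\ \text{ on }\Delta^+,\qquad\{|P|=s\}\subset N.$$

By (1) and the ultrametric inequality, we may take $P\in\mathcal O_x[T]$. By (∗), the elements of $\Sigma$ are Laurent series in $P$. Lemma 2.3 proves the claim.

Given two distinct points of $\Delta$, label them so that $z_2\not\le z_1$. A point $y$ slightly above $z_1$ gives a cut separating them. Proposition 2.4 shows that $\widetilde\Delta$ is Stein. This proves Theorem 1 i). ∎

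### 3.3. General case

It remains to glue over the base. Let $X$ be an $\mathcal A$-analytic space.

**Lemma 3.2.** *Let $K\subset X$ be compact, and let $h\in\mathcal O(\overline D_K(r))$. For some compact neighbourhood $W$ of $K$ and some $R>r$, the Taylor coefficients $a_k$ of $h$ lie in $\mathcal O(W)$ and satisfy $\sum\|a_k\|_WR^k<\infty$. If they all vanish in $\mathcal O(K)$, then $h=0$.*

*Proof.* The coefficients are defined locally, by lifting $h$ to an affine space and applying Lemma 1.1 along the zero section. The bound is Cauchy's inequality on the fibres. If $X$ is an affine space, the last assertion also follows from Lemma 1.1.

In general, fix $x\in K$ and embed $X$ near $x$ in $\mathbf A^m$, with ideal $I\subset\mathcal O_x$. Let $\mathcal R$ be the ring of functions on the ambient polydisc $\overline D_x(r)$.

We claim that if an ideal $J\subset\mathcal O_x$ has finite colength, then every $g\in\mathcal R$ with coefficients in $J$ belongs to $J\mathcal R$. For $J=\mathfrak m_x$, apply (R) to the expansion in Lemma 1.1.

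For another proper $J$, choose $b\notin J$ with $\mathfrak m_xb\subset J$. Induction on the colength, applied to $J+(b)$, gives $g=g_1+bg_2$ with $g_1\in J\mathcal R$. Since $b\notin J$, no coefficient of $g_2$ is a unit. So $g_2\in\mathfrak m_x\mathcal R$, and the claim follows.

By Theorem 1 i), the restriction of $h$ to the fibre over $x$ lifts to some $g\in\mathcal R$. If the $a_k$ vanish, then $g\in(I+\mathfrak m_x^j)\mathcal R$ for every $j$. Krull's intersection theorem gives $g\in I\mathcal O_z$ at each point $z$ of $\overline D_x(r)$. Hence $h=0$. ∎

**Definition 3.3.** A *Cousin–Runge system* for a pair $(K^-,K^+)$ with intersection $L$ is an inductive sequence of squares $(B_j^-,B_j^+,C_j)$, with a common constant and uniformly bounded transition maps, satisfying the following conditions.

a) For each compact neighbourhood $W$ of $L$, there are $j$ and $c$ such that every $h\in\mathcal O(W)$ has a lift to $C_j$ of norm at most $c\|h\|_W$.

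b) Given a finite subset of $C_j$, a sign $\sigma$ and $\varepsilon>0$, there are $j'\ge j$ and a unit $f\in B_{j'}^\sigma$ such that the image of the subset in $C_{j'}$ lies within $\varepsilon$ of $f^{-1}B_{j'}^{-\sigma}$.

c) For $R>r$, each element of $B_j^\pm\langle|T|\le R\rangle$ or $C_j\langle|T|\le R\rangle$ gives the Taylor series of a function on $\overline D_{K^\pm}(r)$ or $\overline D_L(r)$ respectively.

**Definition 3.4.** A *Cousin–Runge tree* on $V$ is a finite binary tree of compact sets with root $V$. Each internal node is the union of its two children. These carry a Cousin–Runge system, and their intersection is contained in a leaf of each of the two subtrees. We say that $V$ has *enough* such trees if every open cover of $V$ is refined by the leaves of one.

**Remark 3.5.** These notions cover the strong Cousin–Runge systems and trees with simple intersections of [LP, §8.1]. We have made explicit the conventions under which they are used there. Condition b) is the approximation in the form of [LP, Remarque 8.1.9]. The uniform bounds are used in [LP, Théorèmes 8.1.15 and 8.1.17], and c) is used in [LP, Lemme 8.1.14].

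**Lemma 3.6.** *If $(K^-,K^+)$ carries a Cousin–Runge system, then $(\overline D_{K^-}(r),\overline D_{K^+}(r))$ is a Cartan pair.*

*Proof.* By c) and Lemma 3.2, the rings of series in c) map homomorphically to the rings of functions on the three polydiscs. Splitting coefficient by coefficient shows that they form squares with a common constant.

By Lemma 3.2 and a), a finite set of functions on $\overline D_L(r)$ lifts to some $C_j\langle|T|\le R\rangle$. Truncate these lifts, and apply b) to the finitely many remaining coefficients. ∎

*Proof of Theorem 1 ii).* Unless it is a point, $\mathcal M(\mathcal A)$ is a union of segments issuing from a centre [P2, §3.1], [LP, §1.1]. The interior of each branch consists of the powers of one absolute value. For a discrete valuation ring, there is one branch, and we call its given absolute value the centre. In the other cases, the centre is the trivial absolute value.

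Choose an interior point on each of finitely many branches, and let $L$ be the set of these points. Let $K^-$ be the union of the closed outer segments that they bound, and let $K^+$ be the closure of the complement. Put $C=\prod_{a\in L}\mathcal H(a)$. We construct a square in two situations, giving $B^\pm$ the supremum norm on $K^\pm$.

*The branches of the primes dividing a nonzero nonunit $\varphi\in\mathcal A$.* Let $B^-$ be the unit ball of $C$, and let $B^+=\mathcal A[1/\varphi]$. The ring $B^+$ is dense in $C$ by the Chinese remainder theorem, and $C=\bigcup_N\varphi^{-N}B^-$. This gives b).

An element $c$ with $\|c\|\le1$ already lies in $B^-$. If $\|c\|>1$, choose $b\in B^+$ with $c-b\in B^-$. For a number ring, translate $b$ by the lattice $\mathcal A\subset\mathcal A\otimes\mathbf R$ so that its archimedean absolute values are bounded by a fixed constant. Then $\|b\|_{K^+}=O(\|c\|)$.

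*One archimedean branch of a number ring, or the branch of a hybrid field.* Let $B^-$ be the field $C$, and let $B^+=\mathcal A$. Each $c\in C$ lies within a fixed distance of some $b\in\mathcal A$ that is uniformly bounded at the other archimedean places. This follows from the lattice property for number rings, and from density for hybrid fields.

Use the splitting $c=c+0$ if $\|c\|\le1$, and $c=(c-b)+b$ otherwise. Condition b) holds because $B^-=C$, and because $f^{-1}\mathcal A$ is $\varepsilon$-dense in $C$ for large $f\in C$.

In both situations, $B^+$ is complete, being discrete or a complete valued field. Condition a) follows by evaluation, since $\mathcal O_a=\mathcal H(a)$ for $a\in L$.

For c), a small compact neighbourhood $W$ of $K^\pm$ or $L$ consists of powers, with exponents close to $1$, of seminorms in that set. The elements of the corresponding ring belong to $\mathcal B(W)$. A series of polyradius $R$ therefore converges normally on $\overline D_W(R')$, for $r<R'<R$ and $W$ small enough.

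The constant sequence is thus a Cousin–Runge system. By Lemma 3.6, $(K^-,K^+)$ is a cut for $\overline D_{\mathcal M(\mathcal A)}(r)\to\mathcal M(\mathcal A)$.

These cuts separate points. Indeed, cut at an interior point of a branch lying strictly between the two given points. If it is the branch of a prime, choose $\varphi$ in that prime and outside any other prime whose branch carries one of the two points. Proposition 2.4 and case i) conclude the proof. ∎

*Proof of Theorem 1 iii).* Let $\pi\colon\overline D_V(r)\to V$ be the projection, and write $\widetilde K=\pi^{-1}(K)$ for closed $K\subset V$. By case i) and proper base change, every coherent sheaf $\mathcal G$ on $\widetilde K$ satisfies
$$H^q(\widetilde K,\mathcal G)=H^q(K,\pi_*\mathcal G).$$

Since $\dim V\le1$, abelian sheaves on $V$ have no cohomology in degrees $q\ge2$ [Go, II.5.12]. So the groups above vanish for $q\ge2$. For the same reason, the restriction $H^1(\widetilde V,\mathcal O)\to H^1(\widetilde K,\mathcal O)$ is surjective.

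A class in $H^1(\widetilde V,\mathcal O)$ vanishes over the members of an open cover of $V$, hence over the leaves of a Cousin–Runge tree. By Lemma 3.6 and Mayer–Vietoris, it vanishes over each node in turn. Thus $H^1(\widetilde K,\mathcal O)=0$ for every closed $K$. As $H^2$ vanishes, we deduce that
$$H^1(\widetilde K,\mathcal G)=0\quad\text{for every globally generated coherent sheaf }\mathcal G\text{ on }\widetilde K.\tag{2}$$

Let $\mathcal F$ be coherent on $\widetilde V$. By case i), it has a finite presentation along each fibre, hence near each fibre. Choose a tree such that $\mathcal F$ has a finite presentation over each leaf $\ell$, with generators $u_\ell$. By (2), applied to the sheaf of relations, $u_\ell$ spans $\mathcal F(\widetilde K)$ for every closed $K\subset\ell$.

We construct over each node a finite family of sections having the same span as $u_\ell$ over every leaf $\ell$ of its subtree. Suppose this is done for two children with intersection $L$. Since $L$ lies in a leaf on each side, both families span $\mathcal F(\widetilde L)$. Lemmas 3.6 and 2.2 give the family over the parent.

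The family over the root generates $\mathcal F$, and (2) gives $H^1(\widetilde V,\mathcal F)=0$. ∎

## 4. Noetherianity of rings of convergent arithmetic series

We use the notation of Theorem 2. Put $k_S=\prod_{v\in S}k_v$. The subring $\Lambda$ is cocompact in $k_S$, so $k_S=\Lambda+\Omega$ for some compact set $\Omega$. Set
$$R_0=k_S[[T]],\qquad R_1=\Lambda[[T]],\qquad R_2=\prod_{v\in S}\mathcal O(\overline D_{k_v}(r_v)).$$
The ring of Theorem 2 is $R=R_1\cap R_2\subset R_0$. Since all radii are less than $1$, every series with coefficients in $\Omega$ belongs to $R_2$.

The rings $R_0$ and $R_1$ are noetherian. So is $R_2$, because the ring of germs along a closed polydisc over a complete valued field is noetherian. For this, see [Fr, Théorème (I,9)] over $\mathbf C$ and [P1, Théorème A.5] in the ultrametric case. The real case follows by faithful flatness. These facts are also used in [LP].

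The ring $R_0$ is flat over $R_2$, being its $(T)$-adic completion. It is flat over $R_1$ by the local criterion [Ma, Theorem 22.3], since $k_S$ is flat over $\Lambda$.

**Lemma 4.1.** *Let $N_1\subset R_1^m$ and $N_2\subset R_2^m$ be submodules that generate the same submodule $N_0$ of $R_0^m$. Then $N_0=N_1+N_2$.*

*Proof.* Let $u$ and $v$ be finite columns of generators of $N_1$ and $N_2$. Write $u=Uv$ and $v=U_1u$ over $R_0$. The matrix $H=(U-U(0))U_1$ has no constant term, and
$$(1-H)u=U(0)v.$$

Let $z$ be a row over $R_0$. We construct rows of series $a$ and $b$, with coefficients in $\Lambda$ and $\Omega$ respectively, such that
$$a+b=z+bH.$$
In each degree, the coefficients on the right involve only coefficients of $b$ of lower degree. We may therefore choose those of $a$ and $b$ by induction, using $k_S=\Lambda+\Omega$.

The entries of $a$ lie in $R_1$, and those of $b$ lie in $R_2$. Hence
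$$zu=au+b(1-H)u=au+bU(0)v\in N_1+N_2.\qquad∎$$

*Proof of Theorem 2.* Let $I$ be an ideal of $R$. Choose $f_1,\dots,f_m\in I$ that generate both $IR_1$ and $IR_2$. Let $N_j\subset R_j^m$ be their module of relations over $R_j$. By flatness, each of $N_1$ and $N_2$ generates $N_0$.

Let $g\in I$, and write $g=\sum a_if_i=\sum b_if_i$ with $a\in R_1^m$ and $b\in R_2^m$. By Lemma 4.1, $a-b=n_1+n_2$ with $n_j\in N_j$. The vector
$$c=a-n_1=b+n_2$$
lies in $R_1^m\cap R_2^m=R^m$, and $g=\sum c_if_i$. Hence the $f_i$ generate $I$. ∎
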